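\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper,centering,includeheadfoot,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}.}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\textup{P}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\conv}{\operatorname{conv}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Regular supercyclidic nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A supercyclidic net arises from a Q-net by filling every face with a
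supercyclide patch so that adjacent patches have common tangent planes. Such
extensions are known to exist, but they may have cusps, singular points and
points at infinity. We prove that all three can be avoided for every finite,
locally embedded Q-net with convex faces, and that the extension can be chosen
embedded if the Q-net is. The result holds for $m$-dimensional nets in $\R^N$.
Convexity is necessary, and an example shows that it is not sufficient by
itself. For the larger class of projective translation patches, convexity alone
characterizes the generic finite 2D nets that have a regular extension, and the
surface can be made $C^\infty$. The proofs rest on an explicit formula that
produces the extension by a projection in the space of parallel nets.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme of discrete differential geometry is the passage from a
discrete net back to a surface. Quadrilateral nets with planar faces, or
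\emph{Q-nets}, are the discrete counterparts of conjugate nets \cite{BS}.
Natural surfaces for filling their faces are \emph{supercyclides}, which carry
a conjugate net of conics. Bobenko, Huhnen-Venedey and R\"orig \cite{BHR}
proved that every generic Q-net in $\RP^3$ extends to a \emph{supercyclidic
net}, which has one supercyclide patch per face and common tangent cones along
the seams. Such a patchwork need not be a regular surface. Adjacent patches may
meet in a cusp, and a single patch may be singular or unbounded. It is observed
in \cite[Sect.~5]{BHR} that a bounded $C^1$-surface requires convex faces, and
the study of the $C^1$ case is left there for future work.

This article supplies the existence theorem for that case
(Theorem~\ref{thm:main}). For surfaces it reads as follows.
\emph{Every finite Q-net with convex faces whose polyhedral surface is locally
embedded extends, with one supercyclide patch per face, to a bounded
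$C^1$-surface without cusps or singular points. The surface can be chosen
arbitrarily close to the polyhedral one, and embedded if the latter is
embedded.} No vertex is moved, no face is subdivided, and the net is not
assumed to be fine or nearly flat. The same holds for $m$-dimensional nets in
$\R^N$. The results are organized as follows:
\begin{itemize}
\item After the preparatory Sections~\ref{sec:qnets} and~\ref{sec:sc}, we give
in Section~\ref{sec:formula} a closed formula that extends a Q-net in $\R^N$
over its cells of all dimensions. The existence theorem of \cite{BHR} is the
case of 2-cells in 3-space.
\item Section~\ref{sec:convex} applies the formula to the polyhedral complex
of a convex Q-net, and Section~\ref{sec:regular} contains the main theorem.
\item In Section~\ref{sec:smooth} we admit projective translation patches and
obtain $C^\infty$-submanifolds. For finite 2D nets without folds, a regular
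extension by such patches exists if and only if the faces are convex.
\item Section~\ref{sec:example} exhibits a net of parallelograms that has no
regular supercyclidic extension. So local embeddedness cannot simply be dropped
from the main theorem.
\end{itemize}

The geometric idea is that the edge lines of one direction already form a
torsal line system, so that they can serve as approximate tangents. Each conic
leaves its initial vertex almost along the edge, and it turns into the
direction of the next edge only shortly before its end. Regularity is then
decided by convex combinations of the directions of the polyhedral complex.

\paragraph{Related extensions of discrete nets}
Circular nets were extended by Dupin cyclide patches in \cite{BH}, and the
singularities of Dupin cyclidic cubes are classified in \cite{MHK}. For
discrete asymptotic nets and hyperboloid patches, the nets that have a
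$C^1$-extension are characterized in \cite{HR}. The work closest to ours after
\cite{BHR} is that of Bobenko, Pottmann and R\"orig \cite[Sect.~5]{BPR}. They
extend 2D Q-nets in $\RP^3$ from Cauchy data by projective translation patches,
a class studied by Degen \cite{D94}. We know of no earlier theorem that
guarantees a regular extension of either kind for a general class of Q-nets.

Several of our tools have known models. Parallel nets are the discrete
Combescure transforms of \cite{DSM}, and the projection formula has the
algebraic shape of the vectorial fundamental transformation treated there. On a
single face it is close to Degen's construction of supercyclides by projection
and hyperplane section \cite{D98}. Lemma~\ref{lem:chords} is a variant of the
argument behind Clarke's inverse function theorem \cite{C}, and the small loops
in Section~\ref{sec:smooth} are in the spirit of convex integration \cite{G}.

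\paragraph{Scope of the results}
Regularity is proved over finite boxes of any size, but not over all of $\Z^m$
at once. The surfaces are in general strongly curved near the edges, and we
make no claim about their fairness. The example in Section~\ref{sec:example} is
planar and folded. We do not know whether there is a generic example in $\R^3$.

\section{Q-nets and parallel nets}
\label{sec:qnets}

\paragraph{Notation}
Let $m\ge2$ and $N\ge3$. Nets are defined on a product $D\subset\Z^m$ of $m$
intervals, with convex hull $|D|\subset\R^m$. A net is \emph{finite} if
$D=\prod_i\{0,\dots,L_i\}$ with $L_i\ge1$. The $k$-dimensional unit cubes of
the lattice are called \emph{$k$-cells}. The \emph{layer} $(i,n)$ consists of
the points with $i$-th coordinate $n$, and the \emph{slab} $(i,n)$ lies between
the layers $(i,n-1)$ and $(i,n)$. A lower index on a discrete map denotes a
shift in that direction, and $e^i=x_i-x$ are the edge vectors of a net $x$. We
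write $\langle v,w\rangle$ for the determinant of two vectors in a plane and
$[v,w]$ for the segment between them.

\begin{definition}[Q-net]
A map $x:D\to\R^N$ is a \emph{Q-net} if all its faces $(x,x_i,x_{ij},x_j)$ are
planar. It is \emph{convex} if all faces are convex quadrilaterals.
\end{definition}

\paragraph{Non-degeneracy assumption}
We always assume that in every 2-cell and every 3-cell the edge vectors at each
vertex are linearly independent. Q-nets in $\RP^N$ are included, since
countably many points lie in a common affine chart.

\begin{definition}[Parallel net]
A map $T:D\to\R^N$ is \emph{parallel} to $x$ if on every edge
$T_i-T=h^i(T)\,e^i$ with a real \emph{factor} $h^i(T)$. The vector space of
these maps is denoted by $\Par$, and the corresponding space for the
restriction of $x$ to a cell $c$ by $\Par(c)$.
\end{definition}

The space $\Par$ contains the constant maps, which we identify with $\R^N$. It
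also contains $x$, all of whose factors are $1$. The following fact is
standard, cf.\ \cite{DSM,BS}. We prove it because we use it without further
genericity assumptions.

\begin{lemma}[Cauchy data for parallel nets]
\label{lem:cauchy}
A parallel net is uniquely determined by its value at one vertex $z^0$ and its
factors on the lattice lines through $z^0$, and these data are arbitrary. In
particular, $\dim\Par(c)=N+k$ for a $k$-cell $c$, and every parallel net on a
cell or a layer extends to $D$.
\end{lemma}

\begin{proof}
We use induction on the lattice distance of $z$ from $z^0$. If $z$ is not on a
lattice line through $z^0$, it has at least two neighbours $z'$ closer to
$z^0$. The value $T(z)$ has to lie on each of the lines
$T(z')+\R\,(x(z)-x(z'))$. Any two of these lie in a plane parallel to a face of
$x$ and have different directions, so they meet. Any three have independent
directions, so they are not coplanar and hence are concurrent. Thus the lines
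have exactly one common point.
\end{proof}

On a face, the factors of a parallel net satisfy
$h^ie^i+h^j_ie^j_i=h^je^j+h^i_je^i_j$. Taking the determinant with $e^j_i$ and
using that $h\equiv1$ is a solution, we find
\begin{equation}
\label{eq:factors}
h^i_j=\alpha\,h^i+(1-\alpha)\,h^j,
\qquad
\alpha=\frac{\langle e^i,e^j_i\rangle}{\langle e^i_j,e^j_i\rangle}\ne0 .
\end{equation}
For a convex face $\alpha>0$. Analogous relations hold with any other vertex of
the face as base point.

\begin{lemma}[Parallel nets of a slab]
\label{lem:slab}
For every slab $(i,n)$ there are $A^{i,n},B^{i,n}\in\Par$ such that $A^{i,n}$
vanishes on the layer $(i,n-1)$, $B^{i,n}$ vanishes on the layer $(i,n)$, and
both have non-zero factors on all edges that cross the slab. If $x$ is convex,
these factors can be taken positive.
\end{lemma}

\begin{proof}
Choose $z^0$ in the respective layer. Prescribe the value $0$ at $z^0$, the
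factor $1$ on the edge at $z^0$ that crosses the slab, and the factor $0$ on
all other edges of the lattice lines through $z^0$. By uniqueness the resulting
net vanishes on the layer. By \eqref{eq:factors}, its factors on neighbouring
crossing edges differ by a factor $\alpha$.
\end{proof}

We fix such nets, with positive factors in the convex case, and put
$E^{i,n}=A^{i,n}-B^{i,n}$.

\section{Supercyclides and regular extensions}
\label{sec:sc}

\begin{definition}[Projective translation patches and SC-patches]
\label{def:patch}
A \emph{projective translation patch} is a map from a rectangle to $\RP^N$ of
the form $[p(s)+q(t)]$ with $C^1$-curves $p,q$ in $\R^{N+1}$. An
\emph{SC-patch} is a map of the same form in which $p$ and $q$ are arcs of
non-degenerate conics, lying in affine planes with direction spaces $a^1$ and
$a^2$. These arcs may pass through infinity. We require that
$a^1\cap a^2=0$, that $p(s)+q(t)\notin a^1\cup a^2$, and for $N=3$ that the
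surface has degree four.
\end{definition}

The parameter lines of an SC-patch are non-degenerate conics, except that a
pole of $p$ or $q$ collapses a parameter line to a point. The transversal
tangents along the conic $t=t_0$ all pass through $[\dot q(t_0)]$, the apex of
the tangent cone, and likewise for the other family. So the patch lies on a
supercyclide with the skew characteristic lines $[a^1]$ and $[a^2]$.
Conversely, supercyclide patches are known to have this form
\cite[Sect.~5]{BPR}. Skew characteristic lines and degree four are the standing
assumptions of \cite{BHR}.

A map $F$ on $|D|$ \emph{extends} $x$ if $F=x$ on $D$. We call it a
\emph{supercyclidic net} if it is a conjugate net on every $m$-cell and an
SC-patch on every 2-cell, and if adjacent patches of a coordinate plane have
the same tangent cone along their common boundary. Poles are allowed here. For
$N=3$ the restriction to the 2-cells is a supercyclidic net in the sense of
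\cite{BHR}.

\begin{definition}[Regular extension]
An extension $F:|D|\to\R^N$ is \emph{regular} if it is a $C^1$-immersion on
every closed $m$-cell and if on every inner layer $(i,n)$ the two one-sided
derivatives $\partial_iF$ are positive multiples of each other.
\end{definition}

This excludes points at infinity, singular points and cusps. Call sets
$K^1,\dots,K^m\subset\R^N$ \emph{independent} if any vectors $v^i\in K^i$ are
linearly independent. For compact sets this property passes to small
neighbourhoods.

\begin{lemma}
\label{lem:chords}
Let $F$ be continuous and cellwise $C^1$, and let $K^1,\dots,K^m$ be
independent compact convex sets. Suppose that all one-sided derivatives satisfy
$\partial_iF\in\R_{>0}K^i$ on the box spanned by $u\ne u'$. Then
$F(u')-F(u)=\sum_i r_iv^i\ne0$ for some $v^i\in K^i$ and $r_i\in\R$.
\end{lemma}

\begin{proof}
Go from $u$ to $u'$ by changing one coordinate at a time. By convexity, the
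$i$-th step contributes $r_iv^i$, where $v^i\in K^i$ and $r_i$ has the sign of
$u'_i-u_i$.
\end{proof}

In particular, a regular extension is locally injective, and near an interior
point it parametrizes a $C^1$-submanifold. Indeed, the unit vectors
$\partial_iF/|\partial_iF|$ are continuous, so the lemma applies with small
balls $K^i$. It also applies to the projection of $F$ to the tangent space. By
invariance of domain the image is locally a graph over an open subset of that
space. Shrinking the balls shows that chords with converging end points
approach the tangent space, so the graph is $C^1$.

The following observation is due to \cite[Sect.~5]{BHR} in the case of
SC-patches.

\begin{proposition}[Necessity of convexity]
\label{prop:necessary}
If $x$ has a regular extension that is an SC-patch or a projective translation
patch on every 2-cell, then $x$ is convex.
\end{proposition}

\begin{proof}
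By regularity $p$ and $q$ have no poles, and the last homogeneous coordinate of
$p+q$ has constant sign. The corner values of $p+q$ satisfy
$w+w_{12}=w_1+w_2$. Hence the open diagonals of the face intersect.
\end{proof}

\section{$m$D supercyclidic nets via projection}
\label{sec:formula}

\begin{definition}[Generating curves]
\emph{Generating curves} for $x$ are $C^1$-curves
$\gamma^{i,n}:[n-1,n]\to\Par$ from $A^{i,n}$ to $B^{i,n}$, one for each slab.
They are \emph{matched} if for every inner layer there is $\kappa>0$ such that
\begin{equation}
\label{eq:match}
\dot\gamma^{i,n}(n)=\kappa\,\dot\gamma^{i,n+1}(n)
\quad\text{on the layer }(i,n).
\end{equation}
\end{definition}

No condition relates curves of different directions. We omit $n$ when the slab
is clear. Let $u$ be a point of a cell $c$. If $\Par(c)$ is the direct sum of
$\R^N$ and the lines $\R\gamma^i(u_i)$, where $i$ runs over the directions of
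$c$, we denote by
\[
\pi_u:\Par\to\Par(c)\to\R^N
\]
the restriction followed by the projection onto $\R^N$. We define
$F(u)=\pi_ux$. In other words,
\begin{equation}
\label{eq:F}
F(u)=x-\sum_i\xi^i(u)\,\gamma^i(u_i)
\quad\text{at every vertex of }c,
\end{equation}
where the coefficients solve the linear system
\begin{equation}
\label{eq:omega}
\Omega(u)\,\xi(u)=(1,\dots,1)^T,
\qquad
\Omega_{ji}(u)=h^j(\gamma^i(u_i)).
\end{equation}
The factors are taken on the edges of $c$ at one base vertex. By
Lemma~\ref{lem:cauchy}, $\pi_u$ exists if and only if $\det\Omega(u)\ne0$. By
Cramer's rule, $\det\Omega$ and $F\det\Omega$ are linear in each $\gamma^i$. So
quadratic generating curves give a rational map of degree at most two in each
variable.

\begin{theorem}[Properties of the projection]
\label{thm:formula}
\hfill
\begin{enumerate}[(i)]
\item If $u$ lies in a cell $g\subset c$, then $\pi_u$ exists for $c$ if and
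only if it exists for $g$, and the two maps agree. In particular, $F$ is well
defined and extends $x$.
\item The vectors $X^i=-\pi_u\dot\gamma^i(u_i)$ satisfy $\partial_iF=\xi^iX^i$
and $\partial_jX^i\in\R X^j$ for $j\ne i$. Thus $F$ is a conjugate net on every
cell.
\item For matched curves, the two values of $X^i$ on an inner layer $(i,n)$
differ by a positive factor.
\item On every 2-cell $F$ has the form $[p+q]$, with $p,q$ as in \eqref{eq:pq}
below. The curves $p,q$ are finite at their end points. They have no poles if
$\det\Omega$ and the $\xi^i$ have no zeros on the cell.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $i$ be a direction of $c$ but not of $g$. Then $\gamma^i(u_i)$ is $A^i$
or $B^i$, and it vanishes on a facet of $c$ that contains $g$. At a vertex of
$g$, its factor $h^j$ is non-zero exactly for $j=i$. By Lemma~\ref{lem:cauchy}
these nets form a basis of the kernel of the surjection $\Par(c)\to\Par(g)$,
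and the claim follows. If $g$ is a vertex $z$, we get $\pi_zT=T(z)$.

(ii) For fixed $T$ write $T=\pi_uT+\sum_i\xi^i(T,u)\gamma^i(u_i)$ in $\Par(c)$.
Differentiating with respect to $u_j$ and applying $\pi_u$ gives
$\partial_j(\pi_uT)=\xi^j(T,u)X^j$. Now take $T=x$ and
$T=-\dot\gamma^i(u_i)$.

(iii) By (i), for $u_i=n$ the value $\pi_uT$ depends only on the restriction of
$T$ to the layer. So the claim follows from \eqref{eq:match}.

(iv) Let $g$ be a 2-cell with directions $1,2$, and put $\ell=h^1-h^2$ on
$\Par(g)$. The kernel of $\ell$ is $V=\R x\oplus\R^N$. We use $V$ as the space
of homogeneous coordinates, a point $y\in\R^N$ being represented by $x-y$. From
$x-F=\xi^1\gamma^1+\xi^2\gamma^2$ we get
$\xi^1\ell(\gamma^1)=-\xi^2\ell(\gamma^2)$, and hence
\begin{equation}
\label{eq:pq}
F=[p+q],\qquad
p=\frac{\gamma^1}{\ell(\gamma^1)},\qquad
q=-\frac{\gamma^2}{\ell(\gamma^2)} .
\end{equation}
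Adding opposite constants moves $p$ and $q$ into $V$. The nets $A^i,B^i$ vanish
on one edge of $g$ but not on all of $g$, so they do not lie in $V$. Finally,
$\ell(\gamma^1)$ and $\ell(\gamma^2)$ do not both vanish where
$\det\Omega\ne0$. If in addition $\xi^1\xi^2\ne0$, neither of them vanishes.
\end{proof}

\paragraph{Perturbation to SC-patches}
Suppose that the generating curves are matched and piecewise quadratic, with
finitely many break points in each slab. For each direction choose a scalar
function $\phi^i$ that on every piece $[t_0,t_1]$ is a non-zero multiple of
$(t-t_0)(t_1-t)$. The multiples can be chosen successively so that $\phi^i$ is
$C^1$ in each slab and satisfies \eqref{eq:match} with the same constants
$\kappa$. For any $Z^i\in\Par$ the curves
\begin{equation}
\label{eq:perturb}
\gamma^i+\phi^iZ^i
\end{equation}
are again matched generating curves.

\begin{lemma}
\label{lem:generic}
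Consider the rectangles into which the break points divide the 2-cells. Suppose
that for each of them $p,q$ are finite at the corners and the four corner
points $[p+q]$ are not collinear. (This is automatic if there are no break
points.) Then for a dense set of $(Z^1,\dots,Z^m)\in\Par^m$ the curves
\eqref{eq:perturb} yield an SC-patch on every rectangle.
\end{lemma}

\begin{proof}
Fix a rectangle in a 2-cell $g$ with directions $1,2$, and rescale it to
$[0,1]^2$. The perturbation fixes the end points of the two quadratic pieces.
By Lemma~\ref{lem:cauchy}, it moves their middle B\'ezier points $(M^1,M^2)$
through all of $\Par(g)^2$. Put $w=p(0)+q(0)$ and consider the following
conditions.
\begin{enumerate}[(a)]
\item The three B\'ezier points of each piece are linearly independent. Then
$p,q$ are non-degenerate conics, and $a^i$ is the intersection of $V$ with the
span of the B\'ezier points of $\gamma^i$.
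\item $a^1\cap a^2=0$, and for $N\ge4$ also $w\notin a^1\oplus a^2$.
\item For $N=3$ we have $V=a^1\oplus a^2$, and we add opposite constants so
that $p$ lies in $a^1$ and $q$ in $a^2$. Then neither conic contains the
origin, and the origin is not the centre of the first.
\end{enumerate}

These conditions imply that we have an SC-patch. Only the degree for $N=3$
needs an argument. The conics have equations $Q_i+\Lambda_i+1=0$ with quadratic
forms $Q_i$ and linear forms $\Lambda_i$ on $a^i$, and $\Lambda_1\ne0$. In
complex projective 4-space, the equations $Q_i+\Lambda_i\mu+\mu^2=0$, $i=1,2$,
define a surface of degree four. It is reduced and irreducible, because its
part $\mu\ne0$ is the product of the two conics and the rest is a curve. Our
surface is obtained from it by forgetting $\mu$. The centre of this projection
is not on the surface, and the projection is birational because
$\mu=(Q_2-Q_1)/(\Lambda_1-\Lambda_2)$. So the degree remains four.

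The conditions define a Zariski open subset of $\Par(g)^2$, and we show that it
is not empty. By assumption $w$, $y^1=p(1)-p(0)$ and $y^2=q(1)-q(0)$ are
independent. Choose lines $[a^i]$ through $[y^i]$ that satisfy (b) and do not
lie in the plane of the corners. Then no corner lies on them, so for $N=3$ the
end points of $p$ and $q$ differ from the origin. Let $M^i$ vary in the
3-dimensional space spanned by $a^i$ and $\gamma^i(0)$. The resulting conic
determines $M^i$ up to sign, so we obtain a Zariski dense subset of the
3-parameter family of conics through the two end points. Those that violate (c)
lie in a proper algebraic subset.

Thus each rectangle imposes a condition that holds on an open dense subset of
$\Par^m$. For infinite $D$ we use the topology of pointwise convergence, which
is completely metrizable. Baire's theorem completes the proof.
\end{proof}

\begin{corollary}[Extension in all dimensions]
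\label{cor:exist}
Every Q-net $x:\Z^m\to\R^N$ extends to a supercyclidic net that on each
$m$-cell is rational of degree at most two in each variable.
\end{corollary}

\begin{proof}
Fix a direction and omit it from the notation. With $s=t-n+1$ put
\begin{equation}
\label{eq:quadratic}
\gamma^n(t)=(1-s)^2A^n+2s(1-s)M^n+s^2B^n,
\qquad
M^n=B^n-\epsilon M^{n+1},
\end{equation}
where $\epsilon>0$ and one of the $M^n$ is chosen freely. Then
$\dot\gamma^n(n)=2\epsilon M^{n+1}$ and
$\dot\gamma^{n+1}(n)=2(M^{n+1}-A^{n+1})$. Since $A^{n+1}$ vanishes on the layer
$n$, the curves are matched with $\kappa=\epsilon$. Now apply
Lemma~\ref{lem:generic} and Theorem~\ref{thm:formula}. The tangent cones agree
because their generators are the lines $F+\R X^i$.
\end{proof}

\section{Convex Q-nets}
\label{sec:convex}

In this section and the next, $x$ is finite and convex, and every $m$-cell
spans an $m$-dimensional affine space. The last condition is automatic for
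$m\le3$. We write $P(c)=\conv x(c\cap D)$. The objects that belong to the
linear generating curves
\[
\gamma^{i,n}_0=(1-s_i)A^{i,n}+s_iB^{i,n},\qquad s_i=u_i-n+1,
\]
are denoted by $F_0$, $\pi^0_u$, $\Omega_0$ and $\xi^i_0$. These curves are in
general not matched.

\begin{proposition}[Parametrization of the polyhedral complex]
\label{prop:F0}
On every $m$-cell $c$ one has $\det\Omega_0>0$ and $\xi^i_0>0$. The map $F_0$
is a diffeomorphism of $c$ onto $P(c)$, and it takes each face $g$ of $c$ onto
the face $P(g)$ of $P(c)$.
\end{proposition}

\begin{proof}
The functions $\det\Omega_0$ and $\xi^i_0\det\Omega_0$ are affine in each
variable, so it suffices to check their signs at the vertices of $c$. At the
base vertex $\Omega_0$ is diagonal with positive entries, and there
$\xi^i_0>0$. A change of the base vertex does not affect $\xi_0$. By
\eqref{eq:factors} it multiplies $\det\Omega_0$ by a positive constant. This
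proves the inequalities.

By planarity of the faces, the image of any cell lies in the affine hull of one
of its vertices and the neighbours of that vertex. Hence the $m$ edges of $c$
at each vertex are independent, and each facet spans a hyperplane in the affine
hull of $P(c)$. Let $\lambda^i_-$ and $\lambda^i_+$ be affine functions on this
hull that define the lower and the upper facet in direction $i$. Since the
faces are convex, all $i$-edges leave such a facet to the same side. We take
the functions positive on that side.

On $c$ the nets $A^j,B^j$ take values in the direction space of the hull. The
linear part of $\lambda^i_\pm$, applied to one of them, is constant on the
corresponding facet. For $j\ne i$ the constant is zero, since $A^j$ and $B^j$
vanish at some vertex of that facet. On the lower facet $A^i=0$ and $-B^i$ is a
positive multiple of the $i$-edge. On the upper facet $B^i=0$ and $A^i$ is a
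positive multiple of the $i$-edge. Evaluating \eqref{eq:F} on the two facets
and rescaling $\lambda^i_\pm$ by positive constants, we obtain
\begin{equation}
\label{eq:lambda}
\lambda^i_-(F_0)=s_i\,\xi^i_0,
\qquad
\lambda^i_+(F_0)=(1-s_i)\,\xi^i_0 .
\end{equation}
So $F_0$ maps $c$ injectively into the polyhedron
$P=\{\lambda^i_\pm\ge0\text{ for all }i\}$, and $F_0(u)$ solves the linear
system
\begin{equation}
\label{eq:pencil}
(1-s_i)\lambda^i_--s_i\lambda^i_+=0,\qquad i=1,\dots,m.
\end{equation}
Differentiation shows that the linear part of the $i$-th equation takes the
value $\delta_{ij}\xi^i_0$ on $\partial_jF_0$. Hence $F_0$ is an immersion, and
\eqref{eq:pencil} has only one solution. Every point of $P$ satisfies
\eqref{eq:pencil} for some $s\in[0,1]^m$, so $F_0(c)=P$. By \eqref{eq:lambda},
the faces of $c$ correspond to the faces of $P$. Thus $P$ is a polytope with
the vertices $x(z)$, $z\in c\cap D$, that is, $P=P(c)$.
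\end{proof}

\begin{definition}[Locally embedded Q-net]
A convex Q-net whose $m$-cells span $m$-dimensional spaces is \emph{locally
embedded} if $P(c)\cap P(c')=P(c\cap c')$ for all $m$-cells $c,c'$ with a
common vertex. It is \emph{embedded} if this holds for all pairs of $m$-cells.
\end{definition}

For $m=2$, local embeddedness means that no vertex star intersects itself. If
$x$ is embedded, then $F_0$ is injective.

For $u\in|D|$, let $X^i_-(u)$ and $X^i_+(u)$ be the vectors $X^i$ of $F_0$ on
the lower and the upper side of $u_i$. On an inner layer $(i,n)$ they are
$\pi^0_uE^{i,n}$ and $\pi^0_uE^{i,n+1}$. At all other points of the slab
$(i,n)$ both are taken to be $\pi^0_uE^{i,n}$. We put
\[
S^i(u)=[X^i_-(u),X^i_+(u)].
\]

\begin{lemma}
\label{lem:independent}
If $x$ is locally embedded, the segments $S^1(u),\dots,S^m(u)$ are independent
for every $u\in|D|$.
\end{lemma}

\begin{proof}
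Let $\sum r_iv^i=0$ with $v^i\in S^i(u)$, and let $\sigma_i$ be the sign of
$r_i$, taken as $+$ if $r_i=0$. Let $I$ be the set of directions $i$ for which
$u$ lies on an inner layer $(i,n)$. For $i\in I$ we can write
\[
r_iv^i=t_iX^i_{\sigma_i}-t'_iX^i_{-\sigma_i},
\qquad
t_i-t'_i=r_i,
\qquad
\sigma_it_i\ge0\ge\sigma_it'_i .
\]
For $i\notin I$ choose any $t_i,t_i'$ with $t_i-t_i'=r_i$, both non-negative if
$u_i=0$ and both non-positive if $u_i=L_i$. Let $c$ and $c'$ be the $m$-cells
at $u$ on the sides $\sigma_i$ and $-\sigma_i$, $i\in I$. By
Proposition~\ref{prop:F0}, the vector
\[
v=\sum_it_iX^i_{\sigma_i}=\sum_it'_iX^i_{-\sigma_i}
\]
lies in the tangent cones of both $P(c)$ and $P(c')$ at $F_0(u)$. So for small
$\tau>0$ the point $F_0(u)+\tau v$ lies in both polytopes, and hence in the
common face $P(c\cap c')$. This forces $t_i=t'_i=0$, and thus $r_i=0$, for
$i\in I$. The other $r_i$ vanish because $F_0$ is an immersion on $c$.
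\end{proof}

\section{Regular supercyclidic nets}
\label{sec:regular}

We now round off $F_0$. Consider matched generating curves $\gamma^i_\epsilon$
with nowhere vanishing derivative that, as $\epsilon\to0$, converge uniformly
to $\gamma^i_0\circ\rho$. Here $\rho$ is an increasing homeomorphism of $\R$
that fixes the integers. We also let $\rho$ act coordinatewise on $|D|$. Call
$W\in\Par\setminus\{0\}$ a \emph{limit direction at $(i,t)$} if it is a limit
of positive multiples of $-\dot\gamma^i_\epsilon(t_\epsilon)$ along a sequence
with $\epsilon\to0$ and $\rho(t_\epsilon)\to t$. At integers both one-sided
derivatives are admitted.

\begin{lemma}[Regularity criterion]
\label{lem:criterion}
The associated maps $F_\epsilon$ converge uniformly to $F_0\circ\rho$.
Moreover, the following holds for all sufficiently small $\epsilon$.
\begin{enumerate}[(i)]
\item If $\pi^0_uW^1,\dots,\pi^0_uW^m$ are linearly independent for all
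$u\in|D|$ and all limit directions $W^i$ at $(i,u_i)$, then $F_\epsilon$ is
regular. It is a projective translation patch on every 2-cell.
\item Suppose that $x$ is locally embedded and that
$\pi^0_uW\in\R_{>0}S^i(u)$ for all $u$, all $i$ and all limit directions $W$
at $(i,u_i)$. Then (i) applies. If in addition $x$ is embedded, $F_\epsilon$ is
injective.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:F0} and compactness, $\det\Omega_\epsilon>0$ and
$\xi^i_\epsilon>0$ on all cells for small $\epsilon$, and $\pi^\epsilon_u$
converges uniformly to $\pi^0_{\rho(u)}$. In particular
$F_\epsilon\to F_0\circ\rho$.

(i) By Theorem~\ref{thm:formula} it remains to show that the vectors
$X^i_\epsilon$ are linearly independent everywhere. Suppose that they are
dependent at points $u^\epsilon$ for a sequence $\epsilon\to0$. As $\Par$ has
finite dimension, we may assume that $\rho(u^\epsilon)\to u$ and that the
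normalized vectors $-\dot\gamma^i_\epsilon(u^\epsilon_i)$ converge to limit
directions $W^i$. Then the $\pi^0_uW^i$ are dependent, contrary to the
assumption.

(ii) The hypothesis of (i) holds by Lemma~\ref{lem:independent}. Let $x$ be
embedded, and suppose that for a sequence $\epsilon\to0$ the map $F_\epsilon$
takes the same value at two distinct points. Since $F_0\circ\rho$ is injective,
we may assume that both points converge to the same point $\rho^{-1}(u)$.
Choose independent compact convex neighbourhoods $K^i$ of the segments
$S^i(u)$. For small $\epsilon$ we have $\partial_iF_\epsilon\in\R_{>0}K^i$ on
the box spanned by the two points. Otherwise a subsequence would give a limit
direction $W$ at $(i,u_i)$ with $\pi^0_uW\notin\R_{>0}S^i(u)$. Now
Lemma~\ref{lem:chords} yields a contradiction.
\end{proof}

\begin{theorem}[Regular supercyclidic extension]
\label{thm:main}
Let $x:D\to\R^N$ be a finite, convex, locally embedded Q-net of dimension $m$.
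Then $x$ extends to a regular supercyclidic net $F$ that on each $m$-cell is
rational of degree at most two in each variable. The net $F$ can be chosen
arbitrarily close to a fixed parametrization of the polyhedral complex of $x$.
If $x$ is embedded, $F$ can in addition be chosen injective.
\end{theorem}

\begin{proof}
Fix a direction $i$ and omit it from the notation. We use the matched curves
\eqref{eq:quadratic} for $n=1,\dots,L$, and we run the recursion
$M^n=B^n-\epsilon M^{n+1}$ \emph{backwards}, starting from
\[
M^{L+1}=-E^L .
\]
Then $M^n=B^n+O(\epsilon)$ for $1\le n\le L$. Hence $\gamma^n_\epsilon$
converges uniformly to
\[
(1-s)^2A^n+s(2-s)B^n=\gamma^n_0\circ\rho,
\]
where $\rho$ acts on each unit interval by $s\mapsto s(2-s)$.

Put $G^n=-B^{n+1}$ for $n<L$ and $G^L=E^L$, so that
$-M^{n+1}=G^n+O(\epsilon)$. Then
\begin{equation}
\label{eq:velocity}
\begin{aligned}
-\tfrac12\dot\gamma^n_\epsilon
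&=(1-s)(A^n-M^n)+s(M^n-B^n)\\
&=(1-s)\bigl(E^n+O(\epsilon)\bigr)+s\epsilon\bigl(G^n+O(\epsilon)\bigr).
\end{aligned}
\end{equation}
Let $u$ be a point of the layer $n$. Then $\pi^0_uE^n=X^i_-(u)$ and
$\pi^0_uG^n=X^i_+(u)$. For $n<L$ the second identity holds because
$G^n=E^{n+1}-A^{n+1}$ and $A^{n+1}$ vanishes on the layer. So $\pi^0_u$ maps
$[E^n,G^n]$ onto $S^i(u)$. By Lemma~\ref{lem:independent}, $[E^n,G^n]$ does not
contain $0$.

Dividing \eqref{eq:velocity} by $1-s+s\epsilon>0$ gives a vector within
$O(\epsilon)$ of $[E^n,G^n]$, uniformly in $s$. In particular
$\dot\gamma^n_\epsilon\ne0$ for small $\epsilon$. This vector tends to $E^n$
whenever $s$ stays away from $1$. Up to positive factors, the limit directions
are therefore as follows. At $t\in(n-1,n)$ there is only $E^n$, and at $t=0$
only $E^1$. At $t=n\ge1$ they lie in $[E^n,G^n]$ or, if $n<L$, equal $E^{n+1}$.
In each case the hypothesis of Lemma~\ref{lem:criterion}~(ii) is satisfied.

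Finally, for each small $\epsilon$ we apply Lemma~\ref{lem:generic}, with $Z^i$
so small that $|\phi^iZ^i|\le\epsilon$ and
$|\dot\phi^iZ^i|\le\epsilon|\dot\gamma^i_\epsilon|$ everywhere. This changes
neither the limit curves nor the limit directions, and it makes $F_\epsilon$ an
SC-patch on every 2-cell. The theorem now follows from
Lemma~\ref{lem:criterion} and Theorem~\ref{thm:formula}.
\end{proof}

\begin{corollary}[Characterization by convexity]
Let $x$ be a finite Q-net, not assumed convex, with one of the following
properties:
\begin{enumerate}[(i)]
\item $m=2$, and the faces are simple polygons that form an embedded polyhedral
surface.
\item At each vertex all incident edges are linearly independent. This is the
generic case for $N\ge2m$.
\end{enumerate}
Then $x$ extends to a regular supercyclidic net if and only if it is convex.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:necessary} and Theorem~\ref{thm:main}, it suffices to
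see that a convex net of either kind is locally embedded. This is clear in case
(i). In case (ii), the tangent cones of two cells at a common vertex intersect
in the cone spanned by their common edges. So the two polytopes meet only in
their common face.
\end{proof}

\paragraph{Supercyclidic coordinate systems}
For $m=N=3$, every finite embedded convex Q-net is thus the set of lattice
points of a triply conjugate coordinate system without singularities, whose
coordinate lines are tangent continuous conic splines. In \cite[Sect.~6]{BHR}
such coordinates are obtained on a single cube under the assumption that the
cube is regular.

\begin{remark}
Suppose that $x$ is the restriction of a Q-net on $\Z^m$. The recursion in
\eqref{eq:quadratic} can then be continued in both directions, and
Lemma~\ref{lem:generic} applies to the whole lattice. So the supercyclidic net
of Corollary~\ref{cor:exist} can be chosen regular over any given finite box on
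which the Q-net is convex and locally embedded.
\end{remark}

\section{Regular extensions by projective translation patches}
\label{sec:smooth}

Call a regular extension \emph{smooth} if near every interior point it is the
composition of a homeomorphism with a $C^\infty$-immersion. Its image is then
an immersed $C^\infty$-submanifold.

\paragraph{Generating curves with prescribed turning}
Let $x$ be as in Section~\ref{sec:convex}. Fix a direction, and for each inner
layer $n$ let $W^n:[-1,1]\to\Par\setminus\{0\}$ be a polygonal path from $E^n$
to $E^{n+1}$, called a \emph{turning path}. Put
$w_\epsilon(t)=W^n((t-n)/\epsilon)$ for $|t-n|\le\epsilon$, and
$w_\epsilon=E^n$ on the rest of $[n-1,n]$. Let $\chi$ be continuous with
support in $[\frac14,\frac34]$ and with integral $1$. Define
\begin{equation}
\label{eq:turning}
\gamma^n_\epsilon(n-1)=A^n,
\qquad
-\dot\gamma^n_\epsilon(t)=w_\epsilon(t)
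+\chi(t-n+1)\Bigl(E^n-\int_{n-1}^nw_\epsilon\Bigr).
\end{equation}
These curves end at $B^n$ and are matched with $\kappa=1$. The term in large
parentheses is $O(\epsilon)$, and the curves converge uniformly to
$\gamma^n_0$. Up to positive factors, the limit directions are the points of
$W^n$ at an inner layer $n$, and $E^n$ elsewhere in the slab $n$.

If $W^n$ and $\chi$ are piecewise linear, the curves are piecewise quadratic.
We call this the \emph{quadratic choice}. Alternatively, we may take $\chi$ of
class $C^\infty$ and parametrize $W^n$ so that it is $C^\infty$ and constant
near $-1$, $0$ and $1$. We call this the \emph{smooth choice}.

\begin{lemma}
\label{lem:smooth}
If the smooth choice is made in all directions and the resulting map $F$ is
regular, then $F$ is smooth.
\end{lemma}

\begin{proof}
Let $\bar u$ be an interior point, let $I$ be the set of directions with
$\bar u_i\in\Z$, and let $g$ be the smallest cell that contains $\bar u$. For
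$i\in I$ let $\bar W^i$ be the value at $0$ of the turning path at $\bar u_i$.
For $u$ near $\bar u$, on either side of the layer, we have
$\gamma^i(u_i)=-(u_i-\bar u_i)\bar W^i$ on $g$. Let $u'$ be the orthogonal
projection of $u$ to $g$. Restricting \eqref{eq:F} to $g$ gives
\[
F(u)=\pi_{u'}\Bigl(x+\sum_{i\in I}\eta_i\bar W^i\Bigr)=:\Phi(\eta,u'),
\qquad
\eta_i=\xi^i(u)\,(u_i-\bar u_i).
\]
The map $\Phi$ is $C^\infty$. At $(0,\bar u)$ its partial derivatives are $X^i$
for $i\in I$ and $\partial_jF$ for $j\notin I$, so it is an immersion there.
The map $u\mapsto(\eta,u')$ is continuous, and it is locally injective because
$F$ is. By invariance of domain it is a local homeomorphism.
\end{proof}

\begin{theorem}[Smooth extension]
Every finite, convex, locally embedded Q-net has a smooth regular extension
that is a conjugate net on each $m$-cell and a projective translation patch on
each 2-cell. For an embedded Q-net the extension can be chosen injective.
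\end{theorem}

\begin{proof}
Use the segments $[E^{i,n},E^{i,n+1}]$ as turning paths, with the smooth
choice. On the layer $(i,n)$ the map $\pi^0_u$ takes this segment onto
$S^i(u)$. In particular the segment avoids $0$, by
Lemma~\ref{lem:independent}. Now apply Lemma~\ref{lem:criterion}~(ii) and
Lemma~\ref{lem:smooth}.
\end{proof}

\paragraph{2D nets with self-intersecting vertex stars}
For $m=2$, longer turning paths remove the assumption of local embeddedness. We
say that $x$ has a \emph{fold} if two faces with a common edge lie in one
half-plane bounded by the line of that edge. A generic net has no folds, since
its adjacent faces are not coplanar.

\begin{theorem}[Characterization of extendable 2D nets]
\label{thm:2d}
For a finite 2-dimensional Q-net $x$ without folds, the following properties
are equivalent:
\begin{enumerate}[(i)]
\item $x$ is convex.
\item $x$ has a regular extension with one projective translation patch per
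face.
\item $x$ has an extension as in (ii) that is smooth.
\item $x$ has an extension as in (ii) that is a supercyclidic net over a finite
refinement of $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (iii) and (iv) implies (ii), and (ii) implies (i) by
Proposition~\ref{prop:necessary}. So let $x$ be convex. In direction~2 we use
the segments $[E^{2,k},E^{2,k+1}]$ as turning paths.

We first claim that for every $u$ in the closed slab $(1,n)$,
\begin{equation}
\label{eq:nofold}
\{\pi^0_uE^{1,n}\}\text{ and }S^2(u)\text{ are independent.}
\end{equation}
Away from the inner layers of direction~2, this follows from
Proposition~\ref{prop:F0}. On such a layer, $\pi^0_uE^{1,n}$ spans the common
edge of two faces. The vectors $X^2_+$ and $-X^2_-$ point into the open
half-planes of these faces. A linear dependence would make the two half-planes
coincide, which proves the claim. In particular $0\notin S^2(u)$.

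Now fix an inner layer $(1,n)$. Let $U$ be the set of all $W\in\Par$ such that
$\{\pi^0_uW\}$ and $S^2(u)$ are independent for every $u$ in this layer. By
\eqref{eq:nofold}, $U$ contains $E^{1,n}$ and $E^{1,n+1}$. We show that $U$ is
open and connected.

Put $L=L_2$. Let $b(1),\dots,b(L)$ be the edge vectors of the polygon
$x(n,\cdot)$, and put $b(0)=b(1)$ and $b(L+1)=b(L)$. Write $W(k)$ for $W(n,k)$,
so that $W(k)-W(k-1)\in\R b(k)$. On the $k$-th edge, $X^2$ is a positive
multiple of $b(k)$, and $\pi^0_uW\equiv W(k)$ modulo $b(k)$. Therefore
$W\in U$ if and only if
\[
W(k)\notin Y(k):=\R\cdot[b(k),b(k+1)],\qquad k=0,\dots,L.
\]
The segments avoid $0$, so the sets $Y(k)$ are closed and $U$ is open.

Let $U(k)$ be the set of polygons $(W(0),\dots,W(k))$ with the given edge
directions that satisfy these conditions up to the index $k$. The set $U(0)$ is
the complement of a line in $\R^N$, and it is connected because $N\ge3$. The
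fibre of the projection $U(k)\to U(k-1)$ consists of the $\tau\in\R$ with
$W(k-1)+\tau b(k)\notin Y(k)$. Here $W(k-1)\notin\R b(k)$. If $W(k-1)$ is not
in the span of $b(k)$ and $b(k+1)$, the fibre is $\R$. Otherwise these two
vectors are independent, and $W(k-1)=\mu b(k)+\nu b(k+1)$ with $\nu\ne0$. The
fibre is then the half-line $(\mu+\tau)\nu<0$. So the projection is an open
surjection with connected fibres, and by induction $U(L)$ is connected. By
Lemma~\ref{lem:cauchy}, $U$ is the preimage of $U(L)$ under a linear
surjection, so it is connected as well.

Consequently there is a polygonal path in $U$ from $E^{1,n}$ to $E^{1,n+1}$,
and we use it as the turning path. The hypothesis of
Lemma~\ref{lem:criterion}~(i) holds on the inner layers of direction~1 by the
definition of $U$, and elsewhere by \eqref{eq:nofold}. So $F_\epsilon$ is an
extension as in (ii) for small $\epsilon$.

The smooth choice gives (iii) by Lemma~\ref{lem:smooth}. For (iv), make the
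quadratic choice and fix a small $\epsilon$. Since $F_\epsilon$ is an immersion
on each face, we can add break points until no rectangle has collinear corners.
Now apply Lemma~\ref{lem:generic}. For small $Z^i$ the perturbation is
$C^1$-small and matched, so it preserves (ii). The corners of each rectangle
are coplanar, so they form a Q-net that refines $x$.
\end{proof}

\section{A convex Q-net without regular supercyclidic extension}
\label{sec:example}

In this section lower indices $j,k$ enumerate finite sequences. Let
$d_1,\dots,d_7$ be the unit vectors in $\R^2\subset\R^3$ with the angles
\[
90^\circ,\ 0^\circ,\ 45^\circ,\ 0^\circ,\ 135^\circ,\ 0^\circ,\ 90^\circ,
\]
and let $d'_k$ be $d_k$ rotated by an angle $0<\theta<45^\circ$. Put
\[
x(j,k)=d_1+\dots+d_j+d'_1+\dots+d'_k,\qquad 0\le j,k\le7.
\]
All faces are non-degenerate parallelograms, so $x$ is a convex Q-net.

\begin{proposition}
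For all sufficiently small $\theta$, the net $x$ does not extend to a regular
supercyclidic net in $\R^3$.
\end{proposition}

\begin{proof}
Let $F$ be such an extension. On each face write $F=[p+q]$ with parameters in
$[0,1]$. By regularity, $p$ and $q$ have no poles and non-vanishing
derivatives. The face is a parallelogram, so $p+q$ has the same last coordinate
at all four corners, and we normalize it to $1$. Then
$y^1=p(1)-p(0)=(e^1,0)$.

\emph{Step 1: The tangents form parallel nets.}
For $r=(\vec r,r_0)\in\R^4$, let $\hat r$ be the parallel net $\vec r-r_0x$. At
the corners with first parameter $s\in\{0,1\}$ we have $\partial_1F=\hat r$
with $r=\dot p(s)$. A finite conic arc lies on one side of its chord, so
$\dot p(0)+\mu\dot p(1)\in\R y^1$ for some $\mu>0$. Hence the values
$\partial_1F$ at $s=0$ and $-\mu\,\partial_1F$ at $s=1$ form a parallel net on
the face. After a possible change of sign, its value at each corner $(j,k)$ is
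a positive multiple of $(-1)^j\partial_1F$.

At each end of a common edge, the nets of two adjacent faces differ by a
positive factor. We claim that the two factors agree. On an edge of
direction~1, different factors would make $\partial_1F$ parallel to the edge,
but a tangent of a non-degenerate conic is not a chord. Along an edge of
direction~2, the two patches have the same cone apex, so their vectors $\dot p$
are proportional. This proves the claim. Since $\partial_1F\ne0$, the factors
multiply to $1$ around each inner vertex. We obtain $T^1\in\Par$ such that
$T^1(j,k)$ is a positive multiple of $(-1)^j\partial_1F$. In the same way we
obtain $T^2\in\Par$ such that $T^2(j,k)$ is a positive multiple of
$(-1)^k\partial_2F$.

\emph{Step 2: A sign condition.}
On a face write $\R^4=a^1\oplus a^2$, and add opposite constants so that $p$
lies in $a^1$ and $q$ in $a^2$. If both $\langle p,\dot p\rangle$ and
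$\langle q,\dot q\rangle$ had a zero, then $p+q$, $\dot p$, $\dot q$ would be
dependent somewhere, and $F$ would be singular there. Suppose that
$\langle q,\dot q\rangle$ has no zero. At the corners $(0,t)$, $t\in\{0,1\}$,
\[
\det(\partial_1F,\partial_2F,e^1)
=\pm\det\bigl(p(0)+q(t),\dot p(0),\dot q(t),y^1\bigr)
=C\,\langle q(t),\dot q(t)\rangle
\]
with a constant $C\ne0$. So $\det(T^1,T^2,e^1)$ has strictly opposite signs at
these two corners. If instead $\langle p,\dot p\rangle$ has no zero, then
$\det(T^1,T^2,e^2)$ has strictly opposite signs at the corners $(s,0)$,
$s\in\{0,1\}$.

Since $x$ is planar, $T^i=(\bar T^i,c^i)$ with a constant third coordinate
$c^i$. For $e\in\R^2$ we get $\det(T^1,T^2,e)=\langle T,e\rangle$, where
$T=c^1\bar T^2-c^2\bar T^1$. The net $T$ is parallel to a net of
parallelograms. So $T(j,k)=P_j-Q_k$ with $P_j-P_{j-1}\in\R d_j$ and
$Q_k-Q_{k-1}\in\R d'_k$. Put $l_j=P_j+\R d_j$ and $l'_k=Q_k+\R d'_k$. The sign
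condition says that for all $1\le j,k\le7$,
\begin{equation}
\label{eq:separate}
l_j\text{ strictly separates }Q_{k-1},Q_k
\quad\text{or}\quad
l'_k\text{ strictly separates }P_{j-1},P_j .
\end{equation}

\emph{Step 3: The limit $\theta\to0$.}
Suppose that \eqref{eq:separate} has a solution for a sequence $\theta\to0$.
The twelve points $P_1,\dots,P_6,Q_1,\dots,Q_6$ do not all coincide, by the
case $j=k=2$. After translating, scaling and passing to a subsequence, they
converge to a set of diameter $1$. Every line passes through one of these
points, so the lines converge as well. We keep the notation for the limits.

For $2\le j,k\le6$, the limit of \eqref{eq:separate} says that $l_j$ meets
$[Q_{k-1},Q_k]$ or $l'_k$ meets $[P_{j-1},P_j]$. In particular $l_j$ and $l'_k$
meet, so they coincide if they are parallel. Thus $l_3=l'_3$ and $l_5=l'_5$,
and the six lines with index $2$, $4$ or $6$ are one horizontal line $l$. It
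follows that
\[
P_2=P_3=Q_2=Q_3=l\cap l_3,
\qquad
P_4=P_5=Q_4=Q_5=l\cap l_5 .
\]
The case $(j,k)=(3,5)$ shows that these two points are the same point $O$.

As the diameter is $1$, one of the points $P_1,P_6,Q_1,Q_6\in l$ differs from
$O$. The four cases are symmetric, so let it be $P_1$. The vertical line $l_1$
misses $O$. Hence for small $\theta$ it separates neither $Q_2,Q_3$ nor
$Q_4,Q_5$. By \eqref{eq:separate}, both $l'_3$ and $l'_5$ then cross the
segment $[P_0,P_1]$, so they meet $l_1$ on the same side of $P_1$. But in the
limit they are the two diagonals through $O$, and these meet $l_1$ strictly on
opposite sides of $P_1$. This is a contradiction.
\end{proof}

\end{document}
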